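\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rhoq}{\rho_{\mathrm q}}
\newcommand{\sA}{\mathrm A}
\newcommand{\sB}{\mathrm B}
\newcommand{\sO}{\mathrm O}
\newcommand{\sF}{\mathrm F}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[A short proof of non-acceleration]
{A Short Proof of Non-Acceleration for Strang Splittings of Kinetic Langevin Dynamics}
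\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bou-Rabee proved a dichotomy for the OBABO discretization of kinetic Langevin
dynamics at condition number $\kappa$. Every stable tuning either needs order
$\kappa$ steps to relax on some Gaussian target, or is metastable for
exponentially long times on the dilations of some smooth strongly convex
potential. We give a short, self-contained proof that stays in phase space. On a
Gaussian target an OBABO step is a damped rotation, which gives a strict
contraction and an exact covariance formula. A bounded extra force cancels the
damping along a periodic orbit of the rotation; this is a cycle known from recent
work on the heavy-ball method. Until it escapes, the chain started on the cycle
equals the cycle plus the Gaussian chain, so one Gaussian tail bound gives
metastability. The proof works in every dimension, lowers the threshold constant
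from $(3+\sqrt5)^2$ to $12$, and extends to the other five Strang splittings by
one common argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The kinetic Langevin diffusion with potential $U:\R^d\to\R$ and friction
$\gamma>0$ is
\begin{equation}\label{eq:KLD}
 dX_t=V_t\,dt,\qquad
 dV_t=-\nabla U(X_t)\,dt-\gamma V_t\,dt+\sqrt{2\gamma}\,dW_t .
\end{equation}
Suppose that the Hessian of $U$ has its spectrum in $[1,\kappa]$. With suitable
friction the diffusion relaxes in a time of order one \cite{CLW}, and its standard
splitting schemes \cite{LM} allow steps of order $\kappa^{-1/2}$. One might
therefore expect these schemes to mix in about $\sqrt\kappa$ steps.

Bou-Rabee \cite{BR} showed that this fails from a deterministic start, for every
fixed step size and friction. His proof rewrites the chain as a heavy-ball
iteration with noise, sharpens the cycling analysis of Goujaud, Taylor and
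Dieuleveut \cite{GTD}, and carries the conclusion back to the sampler. We prove his
main theorem, \cite[Theorem~1.1]{BR}, directly.

\subsection{Contributions}

The shortest existing route to the theorem that we know replaces Section~3 of
\cite{BR} by the elementary heavy-ball cycle of Liu et al.\ \cite{Liu}, and keeps
the probabilistic argument in Sections~2 and~4 of \cite{BR}. We use the same cycle,
and construct it in full. The simplification comes from studying everything through
one object, the OBABO chain of a Gaussian target.

First, the velocity is never eliminated. The auxiliary initial position, the two
conventions for the initial noise, the chain of position pairs, and the lift of its
invariant law to phase space all drop out.

Second, after the position is rescaled, the Gaussian chain has a step matrix $M$
with $\norm M<1$ and $n$-step covariance $\Id-M^n(M^n)^\top$. These two facts do
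the work of the Schur stability test, Gelfand's formula, the Lyapunov equation and
the drift inequality. They serve both halves of the dichotomy.

Third, the deviation from the cycle \emph{is} the Gaussian chain, up to the escape
time. Its variance is already known, so no perturbation estimate around the cycle
is needed. Comparing two consecutive times then gives the lower bound from a single
explicit initial state.

No result of \cite{BR}, \cite{GTD} or \cite{Liu} is assumed. Apart from elementary
probability, we use only the Krylov--Bogoliubov theorem.

\subsection{Setting and notation}

Fix $h,\gamma>0$ and put $r=e^{-\gamma h/2}$ and $\beta=r^2$. The drift, kick and
Ornstein--Uhlenbeck substeps on $\R^d\times\R^d$ are
\begin{gather*}
 \sA_t(x,v)=(x+tv,v),\qquad \sB_t(x,v)=(x,v-t\nabla U(x)),\\
 \sO_t(x,v)=\bigl(x,\;e^{-\gamma t}v+(1-e^{-2\gamma t})^{1/2}\xi\bigr),
\end{gather*}
with a fresh $\xi\sim\cN(0,\Id)$ in each $\sO_t$. An OBABO step applies
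$\sO_{h/2},\sB_{h/2},\sA_h,\sB_{h/2},\sO_{h/2}$, and $Q^U$ is its transition
kernel. The \emph{noise-free} step has every $\xi$ equal to zero.

Let $\cU_\kappa^d$ be the set of $U\in C^\infty(\R^d)$ with
$\Id\preceq\nabla^2U\preceq\kappa\Id$ everywhere. For the quadratic potential
$\lambda\abs x^2/2$ we write the kernel as $Q_\lambda$. Total variation is
normalized by $\norm{\nu-\nu'}_{\TV}=\sup_E\abs{\nu(E)-\nu'(E)}$, and
$W_2(\delta_z,\pi)^2=\int\abs{z-z'}^2\,\pi(dz')$. For a matrix, $\norm\cdot$ is the
Euclidean operator norm and $\rho(\cdot)$ is the spectral radius. As in \cite{BR},
set
\begin{equation}\label{eq:params}
 s=\frac{h^2}2(1+\beta),\qquad
 A_\lambda=\begin{pmatrix}1+\beta-s\lambda&-\beta\\1&0\end{pmatrix},\qquad
 \rhoq=\max_{\lambda\in[1,\kappa]}\rho(A_\lambda).
\end{equation}

\subsection{Main results}

\begin{theorem}[Non-acceleration dichotomy]\label{thm:main}
Let $d\ge1$, $C_\star\ge12$, $\kappa\ge2C_\star$, $\gamma>0$ and
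$0<h<2/\sqrt\kappa$. Put $q_\kappa=(1-C_\star/\kappa)/(1+C_\star/\kappa)$.
\begin{enumerate}
\item[\rm(Q)] If $\rhoq\ge q_\kappa$, there are $\lambda\in[1,\kappa]$ and
$z,\widetilde z\in\R^{2d}$ such that
\[
 \lim_{n\to\infty}
 \norm{\delta_zQ_\lambda^n-\delta_{\widetilde z}Q_\lambda^n}_{\TV}^{1/n}
 =\rhoq\ge q_\kappa .
\]
\item[\rm(C)] If $\rhoq<q_\kappa$, there are $U\in\cU_\kappa^d$,
$z^\circ\in\R^{2d}$ and $c_0,C_0>0$ with the following properties for every
$R\ge1$. The potential $U_R(x)=R^2U(x/R)$ lies in $\cU_\kappa^d$, the kernel
$Q^{U_R}$ has exactly one invariant law $\pi_R$, and $z_R=Rz^\circ$ satisfies
$W_2(\delta_{z_R},\pi_R)\le C_0(1+R)$ and
\[
 \norm{\delta_{z_R}(Q^{U_R})^n-\pi_R}_{\TV}\ge\frac38
 \qquad\text{for }0\le n\le\Bigl\lfloor\frac1{16}e^{c_0R^2}\Bigr\rfloor .
\]
\end{enumerate}
\end{theorem}

Theorem~1.1 of \cite{BR} follows by taking $d=2$ and
$C_\star>(3+\sqrt5)^2\approx27.4$. The dichotomy rules out acceleration in the
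following sense.

\begin{corollary}[No relaxation time $o(\kappa)$]\label{cor:main}
Let $d\ge1$, $\kappa\ge24$, $\gamma>0$ and $0<h<2/\sqrt\kappa$. Suppose that
$K,p\ge0$ and $\tau>0$ satisfy
\[
 \norm{\delta_z(Q^U)^n-\pi}_{\TV}\le K\bigl(1+W_2(\delta_z,\pi)\bigr)^pe^{-n/\tau}
\]
for all $z$, all $n$, and all $U\in\cU_\kappa^d$ for which $Q^U$ has a unique
invariant law $\pi$. Then $\tau\ge\kappa/27$.
\end{corollary}

Since $K$ may depend on $\kappa$, this contains \cite[Corollary~1.3(ii)]{BR}.

\subsection{Related work}

Lessard, Recht and Packard \cite{LRP} found an attracting heavy-ball cycle for one
tuning. Goujaud, Taylor and Dieuleveut \cite{GTD} found cycles on regular polygons
for all tunings that are fast on quadratics. Fotopoulos, Helcig, Deck and Alsbach
\cite{FHDA} obtained one-dimensional cycles by rotating these polygons and
projecting them onto a line. They also point out a related construction of Seiler
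and Carrasco \cite{SC} in control theory. Liu et al.\ \cite[Section~4]{Liu} gave an
elementary one-dimensional construction, in which a correction to a quadratic
compensates for the damping. Proposition~\ref{prop:cycle} is their construction
written in phase space: the phase shift, the choice of period, the locally constant
interpolation and the constant $12$ all appear there. The kind of estimate in
Lemma~\ref{lem:friction} is also used in \cite{GTD,Liu}. These papers concern
deterministic iterations and make no statement about mixing.

For samplers, the closest work is \cite{BR}. From it we take the dilation, the use
of a force that is affine near the cycle, and the Gaussian comparison in case~(Q).
We also follow it in obtaining the invariant law from tightness and a positive
transition density. Sharma \cite{Sharma} gave a shorter argument that excludes
accelerated $W_2$ bounds for a wider family of samplers. That argument takes the
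theorem of \cite{GTD} as an input and does not estimate the time spent near a
cycle, so it does not give case~(C). The rotation form of the Verlet step
\cite[Section~4]{BS} and the stationary variances of OBABO on a quadratic
\cite{SCC} are well known.

\subsection{Organization of the paper}

Section~\ref{sec:gauss} describes the Gaussian chain, Section~\ref{sec:cycle}
builds the cycle, and Section~\ref{sec:proofs} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}. These three sections assume $h<2/\sqrt\kappa$ throughout.
Section~\ref{sec:other} treats the other splittings and is not needed for the main
theorem. Section~\ref{sec:scope} comments on scope.

\section{OBABO as a damped rotation}\label{sec:gauss}

For $\lambda\in[1,\kappa]$, define $\theta\in(0,\pi)$ and $\omega>0$ by
\begin{equation}\label{eq:theta}
 \cos\theta=1-\frac{h^2\lambda}2,\qquad \omega=\frac{\sin\theta}h .
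\end{equation}
For a state $z=(x,v)$ write $\widehat z=(\omega x,v)$. Set
\[
 T=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},
 \qquad D=\begin{pmatrix}1&0\\0&r\end{pmatrix},\qquad M=DTD .
\]
These matrices act on each of the $d$ position--velocity pairs of $\widehat z$. Let
$(G_n)$ be the chain with kernel $Q_\lambda$ and $G_0=0$. We call it the
\emph{Gaussian chain}.

\begin{lemma}[The Gaussian chain]\label{lem:gauss}
For the potential $\lambda\abs x^2/2$, the Verlet step $\sB_{h/2}\sA_h\sB_{h/2}$
maps $\widehat z$ to $T\widehat z$, and $n$ OBABO steps map $\widehat z$ to
$M^n\widehat z+\widehat G_n$. Moreover,
\[
 \norm M<1,\qquad \rho(M)=\rho(A_\lambda),\qquad
 \widehat G_n\sim\cN(0,\Sigma_n)\quad\text{with}\quad\Sigma_n=\Id-M^n(M^n)^\top .
\]
\end{lemma}

\begin{proof}
Since $\omega^2=\lambda(1-h^2\lambda/4)$, the Verlet step sends $(x,v)$ to
$(x\cos\theta+hv,\;v\cos\theta-h\omega^2x)$, which is $T$ in the new coordinates.
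The substep $\sO_{h/2}$ applies $D$ and adds centered Gaussian noise. This proves
the first sentence.

The matrix $D$ fixes the position axis and strictly shortens every vector off it.
The rotation $T$ moves that axis off itself. Hence $M$ strictly shortens every
nonzero vector, and $\norm M<1$. Like $A_\lambda$, the matrix $M$ has determinant
$\beta$ and trace $(1+\beta)\cos\theta=1+\beta-s\lambda$. Finally, both $T$ and
$\sO_{h/2}$ preserve the law $\cN(0,\Id)$ of $\widehat z$. Starting the chain from
that law gives $\Id=M^n(M^n)^\top+\Sigma_n$.
\end{proof}

Now suppose that $\nabla U(x)=\lambda x+f(x)$, and let
$\sF(x,v)=(x,v-\frac h2f(x))$. A half kick for $U$ is the composition, in either
order, of $\sF$ and a half kick for $\lambda\abs x^2/2$. So an OBABO step for $U$
consists of the five maps
\begin{equation}\label{eq:five}
 \sO_{h/2},\quad\sF,\quad T,\quad\sF,\quad\sO_{h/2},
\end{equation}
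where $T$ stands for the linear Verlet step. Omitting $\sF$ gives a step of the
Gaussian chain.

\section{The deterministic cycle}\label{sec:cycle}

A tuning that is fast on Gaussian targets has weak friction.

\begin{lemma}[Weak friction]\label{lem:friction}
We have $\dfrac{1-\beta}s\le\dfrac{1+\rhoq}{1-\rhoq}$.
\end{lemma}

\begin{proof}
The eigenvalues $\mu_1,\mu_2\in\mathbb C$ of $A_1$ have modulus at most $\rhoq$,
and $\rhoq<1$ by Lemma~\ref{lem:gauss}. They satisfy $\mu_1\mu_2=\beta$ and
$(1-\mu_1)(1-\mu_2)=s$. Apply the triangle inequality to
\[
 \frac{1-\beta}s=\frac12\left(\frac{1+\mu_1}{1-\mu_1}+\frac{1+\mu_2}{1-\mu_2}\right).
 \qedhere
\]
\end{proof}

If $\theta=2\pi/m$, the nonzero orbits of $T$ are regular $m$-gons. On the vertices
of a suitably tilted $m$-gon, the velocity is a Lipschitz function of the position.
A force depending only on position can therefore cancel the friction there. When
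the friction is weak, this force is flat enough to respect the curvature bounds.

\begin{proposition}[A cycle with locally affine force; after \cite{Liu}]\label{prop:cycle}
Let $d=1$, $\kappa\ge24$ and $(1-\beta)/s\le\kappa/12$. There are
$\lambda\in[1,\kappa]$, $a>0$, a potential $U\in\cU_\kappa^1$, and a periodic
noise-free OBABO orbit $z_k^\circ=(x_k,v_k)$ for $U$, such that:
\begin{enumerate}
\item[\rm(i)] $f(x)=U'(x)-\lambda x$ is bounded, and is constant on each
$I_k=[x_k-a,x_k+a]$;
\item[\rm(ii)] $I_k\cap I_{k+1}=\varnothing$ for every $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The period.} In \eqref{eq:theta}, the angle $2\pi/m$ corresponds to
$\lambda_m=4h^{-2}\sin^2(\pi/m)$. Let $m\ge2$ be the least integer with
$\lambda_m\le2\kappa/3$. Since $\lambda_2=4/h^2>\kappa$, we have $m\ge3$. The ratio
$\lambda_m/\lambda_{m-1}$ is $3/4$ if $m=3$. Otherwise it is at least
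$(1-1/m)^2\ge9/16$, by concavity of the sine. So with $\lambda=\lambda_m$ and
$\theta=2\pi/m$,
\begin{equation}\label{eq:lambda}
 3\kappa/8\le\lambda\le2\kappa/3 .
\end{equation}

\emph{The force.} Put $\eta=(1-\beta)/(1+\beta)$, $\alpha_k=(k+\frac14)\theta$, and
\[
 x_k=\cos\alpha_k,\qquad u_k=-\omega\sin\alpha_k,\qquad
 f_k=-\frac{2\eta}hu_k=\frac{1-\beta}s\sin\theta\,\sin\alpha_k .
\]
By Lemma~\ref{lem:gauss}, the linear Verlet step sends $(x_k,u_k)$ to
$(x_{k+1},u_{k+1})$. Let $0\le j<k<m$. The angle
$\varphi=(\alpha_j+\alpha_k)/2$ is an odd multiple of $\pi/(2m)=\theta/4$, so it
lies at distance at least $\theta/4$ from $\pi\mathbb Z$. Hence
$x_j-x_k=2\sin\varphi\,\sin(\pi(k-j)/m)\ne0$, and
\[
 \left|\frac{f_j-f_k}{x_j-x_k}\right|
 =\frac{1-\beta}s\,\sin\theta\,\abs{\cot\varphi}
 <\frac\kappa{12}\cdot\theta\cdot\frac4\theta=\frac\kappa3 .
\]
Consider the continuous function that equals $f_k$ on $[x_k-2a,x_k+2a]$, is affine
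in the gaps between these $m$ intervals, and is constant on the two outer rays. For
small $a>0$ the intervals are disjoint and the function is $\kappa/3$-Lipschitz.
Let $f$ be its convolution with a smooth probability density supported in $[-a,a]$.
Then $f$ is smooth and bounded, $\abs{f'}\le\kappa/3$, and $f=f_k$ on $I_k$. Define
$U(x)=\lambda x^2/2+\int_0^xf$. By \eqref{eq:lambda},
$1\le\kappa/24\le U''\le\kappa$.

\emph{The orbit.} Put $v_k=r(1+\eta)u_k$. At position $x_k$ the map $\sF$ adds
$\eta u_k$ to the velocity. Since $r^2(1+\eta)=1-\eta$, the noise-free step
\eqref{eq:five} reads
\begin{align*}
 (x_k,v_k)&\xrightarrow{\ \sO\ }(x_k,(1-\eta)u_k)
 \xrightarrow{\ \sF\ }(x_k,u_k)
 \xrightarrow{\ T\ }(x_{k+1},u_{k+1})\\
 &\xrightarrow{\ \sF\ }(x_{k+1},(1+\eta)u_{k+1})
 \xrightarrow{\ \sO\ }(x_{k+1},v_{k+1}).\qedhere
\end{align*}
\end{proof}

\section{Proofs of the lower bounds}\label{sec:proofs}

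\subsection{The quadratic case}\label{sec:Q}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case {\rm(Q)}]
Take $\lambda$ attaining the maximum in \eqref{eq:params}, so that
$\rho(M)=\rhoq\in(0,1)$. Write $\asymp$ for equality up to factors bounded above and
below by positive constants independent of $n$. There is $u\in\R^2$ with
$\abs{M^nu}\asymp\rhoq^n$. Indeed, if the eigenvalues of $M$ are real, take a
dominant eigenvector. If not, $M/\rhoq$ is similar to a rotation and any $u\ne0$
will do.

Let $\widetilde z=0$, and let $\widehat z$ have first position--velocity pair $u$
and all other pairs zero. In the rescaled coordinates the two laws at time $n\ge1$
are Gaussian with the same covariance $\Sigma_n$. Their total variation distance is
therefore $2\Phi(t_n/2)-1$, where $\Phi$ is the standard normal distribution
function and $t_n=\abs{\Sigma_n^{-1/2}M^nu}$. Lemma~\ref{lem:gauss} gives
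$(1-\norm M^2)\Id\preceq\Sigma_n\preceq\Id$. Hence $t_n\asymp\rhoq^n$, and so
$2\Phi(t_n/2)-1\asymp\rhoq^n$. Take $n$th roots.
\end{proof}

\subsection{The invariant law}

We use the Krylov--Bogoliubov theorem in the following form
\cite[Chapter~12]{DMPS}. If a Markov kernel $Q$ on $\R^N$ maps bounded continuous
functions to continuous functions, then every weak limit point of the probability
measures $n^{-1}\sum_{k<n}\delta_zQ^k$, as $n\to\infty$, is invariant.

\begin{lemma}[Bounded perturbations of a linear force]\label{lem:inv}
Let $\lambda\in[1,\kappa]$, and let $U\in C^\infty(\R^d)$ satisfy
$\abs{\nabla U(x)-\lambda x}\le b$ for all $x$. Then $Q^U$ has exactly one invariant
law $\pi$. It has a density, and $W_2(\delta_0,\pi)\le C(1+b)$ with
$C=C(h,\gamma,\lambda,d)$.
\end{lemma}

\begin{proof}
Run the chain $(Z_n)$ for $U$ from the origin, with the same noise as $(G_n)$. In
\eqref{eq:five} each $\sF$ moves the state by at most $hb/2$, and
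$\norm D=\norm T=1$. Thus
\[
 \abs{\widehat Z_{n+1}-\widehat G_{n+1}}\le\norm M\,\abs{\widehat Z_n-\widehat G_n}+hb,
 \qquad\text{so}\qquad
 \abs{\widehat Z_n-\widehat G_n}\le\frac{hb}{1-\norm M}.
\]
Since $\E\abs{\widehat G_n}^2\le2d$, we get $\E\abs{Z_n}^2\le C^2(1+b)^2$ for all
$n$. The averaged laws of $Z_n$ are therefore tight, and any weak limit point obeys
the same moment bound. It is invariant by Krylov--Bogoliubov, because for fixed
noise a step is continuous in the state.

After one step the position is a nondegenerate Gaussian vector. Given the position,
so is the velocity. Hence $Q^U$ has a density $p(z,z')>0$, and every invariant law
has a density. The difference $\psi$ of two invariant densities satisfies
$\psi(z')=\int\psi(z)p(z,z')\,dz$ almost everywhere. If $\psi$ is not almost
everywhere zero, it takes each sign on a set of positive measure. Then
$\abs{\psi(z')}<\int\abs{\psi(z)}p(z,z')\,dz$ for almost every $z'$. Integrating in
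$z'$ gives $\int\abs\psi<\int\abs\psi$, a contradiction.
\end{proof}

\subsection{From the cycle to metastability}\label{sec:C}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case {\rm(C)}]
By Lemma~\ref{lem:friction},
\[
 \frac{1-\beta}s\le\frac{1+q_\kappa}{1-q_\kappa}=\frac\kappa{C_\star}\le\frac\kappa{12},
\]
so Proposition~\ref{prop:cycle} applies. With its $\lambda$ and $f$, set
$U(x)=\lambda\abs x^2/2+\int_0^{x^{(1)}}f$, where $x^{(1)}$ is the first coordinate
of $x\in\R^d$. Let $z^\circ$ have first position--velocity pair $z_0^\circ$ and all
other pairs zero. Since $\nabla^2U_R(x)=\nabla^2U(x/R)$, both $U$ and $U_R$ lie in
$\cU_\kappa^d$. Lemma~\ref{lem:inv} applies to $U_R$ with $b=R\sup\abs f$. It gives
a unique invariant law $\pi_R$, and
\[
 W_2(\delta_{z_R},\pi_R)\le R\abs{z^\circ}+C(1+R\sup\abs f)\le C_0(1+R).
\]

The first pair evolves on its own, with $U_R$ contributing the gradient
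$\lambda x+Rf(x/R)$. From now on, $Z_k$ denotes the first pair of the chain started
at $z_R$, and $G_k$ the first pair of the Gaussian chain driven by the same noise.
Let $g_k$ be the position component of $G_k$. We claim that on the event
$\mathcal E=\{\abs{g_k}\le aR\text{ for }0\le k\le n+1\}$,
\begin{equation}\label{eq:shadow}
 Z_k=Rz_k^\circ+G_k\qquad\text{for }0\le k\le n+1 .
\end{equation}
This holds for $k=0$. Follow the three trajectories through the maps
\eqref{eq:five}. The maps $\sO_{h/2}$ and $T$ preserve the relation, because they
are linear apart from noise that $Z$ and $G$ share. The map $\sF$ does not act on
$G$. It acts on $Z$ at a position $Rx_k+g_k$ with $k\le n+1$, where it adds
$-\frac h2Rf(x_k+g_k/R)=-\frac h2Rf(x_k)$ to the velocity. This is $R$ times what
it adds on the cycle. So $\sF$ also preserves the relation, and \eqref{eq:shadow}
follows.

By Lemma~\ref{lem:gauss}, $g_k$ is a centered Gaussian variable of variance at most
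$\omega^{-2}$. Independent standard normal variables $\xi,\xi'$ satisfy
$\Pp(\abs\xi>t)\le\Pp(\xi^2+\xi'^2>t^2)=e^{-t^2/2}$. As $g_0=0$, a union bound gives
\[
 \Pp(\mathcal E^c)\le(n+1)e^{-c_0R^2},\qquad c_0=\omega^2a^2/2 .
\]

Let $S_k$ be the set of states with $x^{(1)}\in RI_k$. On $\mathcal E$, the chain
is in $S_k$ at each time $k\le n+1$. The sets $S_n$ and $S_{n+1}$ are disjoint, so
$\pi_R(S_k)\le1/2$ for some $k\in\{n,n+1\}$. Distance to an invariant law does not
increase with time. Therefore
\begin{equation}\label{eq:TV}
 \norm{\delta_{z_R}(Q^{U_R})^n-\pi_R}_{\TV}
 \ge(Q^{U_R})^k(z_R,S_k)-\pi_R(S_k)
 \ge\frac12-(n+1)e^{-c_0R^2}.
\end{equation}
If $1\le n\le e^{c_0R^2}/16$, then $n+1\le e^{c_0R^2}/8$ and the right side is at
least $3/8$. For $n=0$ the distance is $1$, since $\pi_R$ has a density.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply Theorem~\ref{thm:main} with $C_\star=12$. Case (C) cannot occur, because at
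$z=z_R$ and $n=\lfloor e^{c_0R^2}/16\rfloor$ the assumed bound tends to zero as
$R\to\infty$. In case (Q), the kernel $Q_\lambda$ has a unique invariant law by
Lemma~\ref{lem:inv}. The triangle inequality through that law gives
$e^{-1/\tau}\ge q_\kappa$. By convexity, $\log\frac{1+t}{1-t}\le2t\log3$ on
$[0,\frac12]$. Hence $1/\tau\le(24\log3)/\kappa<27/\kappa$.
\end{proof}

\section{Extension to the other Strang splittings}\label{sec:other}

Each of the six palindromes below defines a scheme, with a full step for the middle
letter and half steps for the others. The table lists a cyclic shift of its
noise-free substeps, applied from left to right, and two constants.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
 \text{schemes}&\text{cyclic shift}&s&c\\\hline
 \text{OBABO, ABOBA}&\sB_{h/2}\,\sO_h\,\sB_{h/2}\,\sA_h&h^2(1+\beta)/2&h\\
 \text{BAOAB, OABAO}&\sB_h\,\sA_{h/2}\,\sO_h\,\sA_{h/2}&h^2(1+\beta)/2&h(1+\beta)/(2\beta)\\
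 \text{BOAOB, AOBOA}&\sB_h\,\sO_{h/2}\,\sA_h\,\sO_{h/2}&rh^2&h/r
\end{array}
\]
The next statement contains \cite[Theorems~6.3 and~6.6]{BR}.

\begin{theorem}[The dichotomy for all six splittings]\label{thm:six}
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold for each scheme, with $s$
taken from the table and with the condition $s\kappa<2(1+\beta)$ in place of
$h<2/\sqrt\kappa$.
\end{theorem}

\begin{proof}
Our potentials are sums of functions of one coordinate. The $d$ pairs therefore
evolve independently, and we describe one of them.

\emph{Noise-free dynamics.} In the variables $(x,y)=(x,cv)$, each composition in
the table is the heavy-ball map
\[
 y^+=\beta y-sU'(x),\qquad x^+=x+y^+ .
\]
Noise-free substeps are invertible, so a cyclic shift is a conjugacy. It does not
change the points at which a periodic orbit evaluates $U'$, and it is linear when
$U'$ is. Each scheme is thus conjugate to the OBABO scheme with the same
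$(s,\beta)$, whose step size is $(2s/(1+\beta))^{1/2}<2/\sqrt\kappa$.

It follows that the step matrix $M$ of the scheme for the potential $\lambda x^2/2$
has $\rho(M)=\rho(A_\lambda)<1$, and so $\sum_j\norm{M^j}<\infty$. It also follows
that, when $\rhoq<q_\kappa$, Section~\ref{sec:cycle} supplies a potential $U$ and a
nonconstant periodic noise-free orbit $(z_k^\circ)$ of the scheme that evaluates
$U'$ only at the centers of the intervals $I_j$.

\emph{Densities.} Any two consecutive steps contain two $\sO$ substeps separated
only by the block $\sB_{h/2}\sA_h\sB_{h/2}$, $\sA_{h/2}\sB_h\sA_{h/2}$ or $\sA_h$,
according to the row of the table. Fix the position entering the block. The outgoing
position is a function of the incoming velocity. Its derivative is $h$ in the first
and third rows, and is at least $h(1-h^2\kappa/4)>0$ in the second. This function is
a diffeomorphism of $\R$, so the state after the second $\sO$ has a positive
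density. Later substeps keep this property, being diffeomorphisms for fixed noise.
Thus the two-step kernel has a positive density. The second paragraph of the proof
of Lemma~\ref{lem:inv} applies to it.

\emph{The Gaussian chain.} The covariances
$\Sigma_n=\sum_{j<n}M^j\Sigma_1(M^j)^\top$ of $G_n$ are increasing and bounded, and
$\Sigma_2\succ0$ by the previous paragraph. Case (Q) now follows as in
Section~\ref{sec:Q}. In the proof of Lemma~\ref{lem:inv} we have
$Z_{n+1}-G_{n+1}=M(Z_n-G_n)+O(b)$, uniformly in the state and the noise. Hence
$\abs{Z_n-G_n}=O(b)$ uniformly in $n$, which gives existence and the $W_2$ bound.

\emph{Metastability.} Decrease $a$ so that $\abs{z_{k+1}^\circ-z_k^\circ}>2a$ for
all $k$. The states of the Gaussian chain after all substeps are centered Gaussian
vectors with uniformly bounded covariances. So there are $C_1,c_1>0$ such that, with
probability at least $1-C_1(n+1)e^{-c_1R^2}$, they all have norm at most $aR$ during
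the first $n+1$ steps. On this event \eqref{eq:shadow} holds, substep by substep,
because $U_R'(Rx_j+g)=RU'(x_j)+\lambda g$ for $\abs g\le aR$.

Let $S_k$ now be the set of states whose first pair is within $aR$ of $Rz_k^\circ$.
The argument for \eqref{eq:TV} gives the lower bound
$\frac12-C_1(n+1)e^{-c_1R^2}$. Choose an integer $\ell\ge1$ with
$16^{\ell-1}\ge C_1$, and put $c_0=c_1/\ell$. If $1\le n\le e^{c_0R^2}/16$, then
$e^{-c_0R^2}\le1/16$, and
\[
 C_1(n+1)e^{-c_1R^2}\le(n+1)e^{-c_0R^2}\le\frac18 .
\]
At $n=0$ the distance is again $1$. This proves case (C). The proof of the corollary
is unchanged.
\end{proof}

\section{Scope}\label{sec:scope}

We have reproved the dichotomy of \cite{BR}, its extension to the six splittings,
and the resulting lower bound on the relaxation time. The matching upper bound
\cite[Theorem~5.1]{BR}, the example at Polyak's tuning for $\kappa=25$, and the
appendices of that paper are separate results and are not treated here. We do not
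claim that the constant $12$ is optimal. The best constant for the deterministic
heavy-ball method is studied in \cite{Hernanz}.

\end{document}
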